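\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\ck}{\mathcal K}
\newcommand{\cn}{\mathcal N}
\newcommand{\co}{\mathcal O}
\newcommand{\cp}{\mathcal P}
\newcommand{\cx}{\mathcal X}
\newcommand{\cy}{\mathcal Y}
\newcommand{\bfb}{\mathbf B}
\newcommand{\bff}{\mathbf f}
\newcommand{\bft}{\mathbf T}
\newcommand{\fd}{\mathfrak d}
\newcommand{\sR}{\mathsf R}
\newcommand{\sfp}{\mathsf p}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\lin}{\mathrm{lin}}
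\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Nonlinear waves with fractional noise]{Nonlinear wave equations with fractional noise:\\ global wellposedness up to the Stratonovich threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\partial_t^2u=\Delta u+\sigma(u)\dot W$, where $\sigma\in C^3_b$ is a nonlinear coefficient and $\dot W$ is a Gaussian noise which is fractional in time and homogeneous in space. For the covariance $|t|^{-a_0}|x|^{-a}$ in dimension $d\le 3$, we prove that a unique global pathwise Stratonovich solution exists when $a_0+a<2$, and that it is the limit of the Wong--Zakai approximations. The result covers systems, and in this class the threshold is optimal for $d\in\{2,3\}$ and $a_0<1$. The proof rests on a Young calculus in which regularity is measured by the distance to the light cone. In dimension three, the derivative loss of the wave kernel is removed by a Gaussian variational argument.
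\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{CDST1,CDST2}, Chen, Deya, Song and Tindel set out to build a solution theory for wave equations with a rough multiplicative forcing. Their noise $\dot W$ is centered and Gaussian, with covariance
\begin{equation}\label{e:cov}
\E[\dot W(s,x)\dot W(t,y)]=|s-t|^{-a_0}\gamma(x-y),
\end{equation}
where $\gamma$ has a spectral measure $\mu$. The article \cite{CDST2} solves the linear equation $\partial_t^2u=\Delta u+u\dot W$ pathwise for $d\in\{1,2\}$. When $\gamma$ is homogeneous of degree $-a$, it requires $a_0+a<1$ for $d=1$ and $a_0+a<\frac12$ for $d=2$. Nonlinear coefficients and dimensions $d\ge3$ are listed there among the problems left open. X. Chen \cite{chen} later found the threshold for the linear equation by a moment method. For $d\le3$, $a_0\in(0,1)$ and $\gamma\ge0$, the Stratonovich expansion yields a square integrable solution if and only if
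\begin{equation}\label{e:chen}
\int_{\R^d}\Big(\frac1{1+|\xi|}\Big)^{2-a_0}\mu(d\xi)<\infty .
\end{equation}
In the homogeneous case this means $a_0+a<2$.

The present paper reaches this threshold, pathwise and globally in time, for the nonlinear equation
\begin{equation}\label{e:wave}
\frac{\partial^2u}{\partial t^2}=\Delta u+\sigma(u)\,\dot W\quad\text{on }\R_+\times\R^d,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{equation}
Here $u$ takes values in $\R^n$ for some $n\ge1$, and $\sigma\in C^3_b(\R^n;\R^n)$ is bounded together with its first three derivatives. Neither martingale methods nor explicit expansions are available for \eqref{e:wave}. We describe the noise by
\begin{equation}\label{e:spec}
\E|\dot W(\phi)|^2=\int_{\R^{1+d}}|\hat\phi(\tau,\xi)|^2\,|\tau|^{a_0-1}\,d\tau\,\mu(d\xi),\qquad a_0\in(0,2),
\end{equation}
where $\mu$ is a symmetric nonnegative measure. This is a multiple of \eqref{e:cov} when $a_0<1$, and it allows every temporal Hurst index $1-a_0/2\in(0,1)$. We assume one of the following two conditions.

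\smallskip
\noindent\textbf{(A)} We have $d\le3$, and $\int(1+|\xi|)^{-a}\mu(d\xi)<\infty$ for some $a>0$ with $a_0+a<\rho_d$, where $\rho_1=\rho_2=2$ and $\rho_3=\frac32$.

\noindent\textbf{(B)} We have $d\ge3$, and $\mu(\{\xi':|\xi'-\xi|\le1\})\le C(1+|\xi|)^{a-d}$ for all $\xi$, for some $a>0$ with $a_0+a<2$.
\smallskip

Given $\vp\in C_c^\infty(\R^{1+d})$ with integral one, set $\vp_\ep=\ep^{-1-d}\vp(\cdot/\ep)$ and $\dot W^\ep=\vp_\ep*\dot W$. Let $u^\ep$ be the solution of \eqref{e:wave} driven by the smooth function $\dot W^\ep$. The notion of Stratonovich solution used in our main result is given in Definition \ref{def:sol}.

\begin{theorem}\label{thm:main}
Let $d\in\{1,2,3\}$ and assume \textnormal{(A)} or \textnormal{(B)}. Let $0\le s<\frac12$.

\noindent\textnormal{(i)} On an event of probability one, the following holds for every $\sigma\in C_b^3$ and every $(u_0,u_1)\in H^1_\loc\times L^2_\loc$. Equation \eqref{e:wave} has a unique Stratonovich solution $u$ on $\R_+\times\R^d$. It belongs to $C(\R_+;H^s_\loc)$ and is a locally Lipschitz function of $(u_0,u_1)$.

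\noindent\textnormal{(ii)} For deterministic $\sigma,u_0,u_1$, every mollifier $\vp$ and all finite $p,T\ge1$,
\[
\lim_{\ep\to0}\E\Big[\sup_{t\le T}\|u^\ep(t)-u(t)\|^p_{H^s(\{|x|<T\})}\Big]=0 .
\]
Under \textnormal{(B)}, the existence of a global solution holds in every dimension $d\ge4$ as well.
\end{theorem}

The exponent $2$ cannot be increased.

\begin{theorem}\label{thm:nec}
Let $d\in\{2,3\}$ and $a_0\in(0,1)$. Assume that $\gamma$ is a nonnegative tempered measure and that $\vp\ge0$. Take $n=2$, $\sigma(y_1,y_2)=(1,\sin y_1)$ and $u_0=u_1=0$. If, for some $T>0$ and along some sequence $\ep\to0$, the family $u^\ep$ is bounded in probability in $L^2([0,T]\times\{|x|<1\})$, then \eqref{e:chen} holds.
\end{theorem}

The spectral measure of $|x|^{-a}$ is a multiple of $|\xi|^{a-d}d\xi$. The two theorems therefore give the following criterion.

\begin{corollary}
Let $d\in\{2,3\}$, and let $\dot W$ have covariance $|s-t|^{-a_0}|x-y|^{-a}$ with $a_0\in(0,1)$ and $a\in(0,d)$. The approximations $u^\ep$ converge in probability in $L^2_\loc$ for all systems with $\sigma\in C^3_b$, all data and all mollifiers if and only if $a_0+a<2$.
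\end{corollary}

Let us compare these statements with earlier work.

\noindent(i) When the noise is white in time, \eqref{e:wave} is solved in the It\^o sense in \cite{dalang}. That theory allows rougher spatial covariances, but it is not pathwise and it is restricted to $a_0=1$. For fractional noises, the closest nonlinear result is due to Quer-Sardanyons and Tindel \cite{qt}. It uses null coordinates and is specific to $d=1$. To our knowledge, Theorem \ref{thm:main} is the first wellposedness result for a nonlinear $\sigma$ in dimension $d\ge2$ with a noise that is singular in both variables and not white in time.

\noindent(ii) The linear Stratonovich equation is studied in \cite{balan,chenhu} for time independent noises, and in \cite{CDST2,chen,lechen} for time dependent ones. Chapouto, Li and Oh \cite{clo} obtain pathwise local wellposedness on the torus with a power nonlinearity, the noise term being again linear in $u$. The coefficient $\sigma(u)=u$ is unbounded, but our estimates also apply to it; see Remark \ref{rem:linear}.

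\noindent(iii) Additive noises with polynomial nonlinearities are treated, for instance, in \cite{deya,gko}. The idea of regarding the map $f\mapsto G*(f\,\cdot\text{random field})$, where $G$ is the wave kernel, as a random operator to be estimated once and for all is central in \cite{gko}. Related random operator bounds appear in \cite{dny,clo}.

\smallskip
We now outline the proof. Set $\beta=a_0+a$. At frequency $N$ the noise has size $N^{\beta/2}$. However, its portion within distance $L$ of the cone $|\tau|=|\xi|$ only has size $N^{(\beta-1)/2}L^{1/2}$, and the spectrum of a wave concentrates on this cone. We exploit this with norms in the spirit of Bourgain \cite{bourgain} and Klainerman--Machedon \cite{km}. The solution is written as
\[
u=\psi+v,
\]
where $\psi$ has half a derivative in $L^4$ and lives near the cone, while $v\in H^1(\R^{1+d})$. The size of $u$ is measured by $\|\psi\|^2+\|v\|$. A paralinearization in the manner of Bony \cite{bony} (see also \cite{gip}) shows that $\sigma(u)$ is controlled \emph{linearly} by this quantity. This is what makes the solution global.

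The main difficulty is to recover the $L^4$ bound on $\psi$, because the wave kernel loses derivatives in $L^4$. For $d=2$, the local smoothing theorem of Guth, Wang and Zhang \cite{gwz} makes the loss negligible. For $d=3$, a quarter of a derivative is really lost, which explains the value $\rho_3=\frac32$. Under (B) we remove the loss by a probabilistic argument. At frequency $N$ the noise has $N^{d+1}$ degrees of freedom, whereas a coefficient living near the cone has only about $N^d$. Such a coefficient cannot correlate with much of the noise, and the part with which it does correlate produces a wave of finite energy. We make this precise in Lemma \ref{lem:var} with the PAC-Bayesian variational principle, a tool used for random matrices and tensors in \cite{cg,zhi,aa}.

Several questions are not settled here.

\noindent(i) In dimension three, the range $\frac32\le a_0+a<2$ remains open for measures $\mu$ that do not satisfy (B). So does uniqueness for $d\ge4$.

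\noindent(ii) The global bound uses the boundedness of $\sigma$. Moreover, as in \cite{CDST2}, our conditions leave a small margin in the exponent, so the borderline cases of \eqref{e:chen} are not covered.

\noindent(iii) Beyond the threshold a renormalization is needed, and we do not attempt it.

\smallskip
Section \ref{sec:spaces} introduces the function spaces, and Section \ref{sec:kernel} describes the action of the wave kernel on them. Section \ref{sec:young} contains the deterministic solution theory. In Section \ref{sec:gauss} we check that the Gaussian noise fits into this theory and we prove Theorems \ref{thm:main} and \ref{thm:nec}. Two technical proofs are placed in Appendix \ref{sec:app}.

\begin{notation}
Points of $\R^{1+d}$ are written $z=(t,x)$, with dual variable $k=(\tau,\xi)$. Unless otherwise stated, Fourier transforms, the norms $\|\cdot\|_p$ and the space $H^1$ refer to $\R^{1+d}$. The \emph{spectrum} of a function is the support of its Fourier transform. We set $\jb r=(1+|r|^2)^{1/2}$ and $\delta_yg=g(\cdot+y)-g$, and $\bfb_r$ is the centered ball of radius $r$ in $\R^d$.

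The letters $K,L,M,N$ denote elements of $\{1,2,4,\dots\}$. We fix an even $\vartheta\in C_c^\infty([-2,2];[0,1])$ equal to $1$ on $[-1,1]$. The operator $S_N$ has symbol $\vartheta(|k|/N)$, with $S_r=0$ for $r<1$, and $P_N=S_N-S_{N/2}$. In a statement involving a frequency $N$, the relation $A\lessapprox B$ means that $A\le C_\eta N^\eta B$ for every $\eta>0$.
\end{notation}

\section{Spaces adapted to the light cone}\label{sec:spaces}

This section defines a space $\cx$ for the solution, a space $\cy$ for differences of solutions, and a class $\ca(R)$ for the coefficient $\sigma(u)$. The dimension $d$ is arbitrary.

\subsection{Definition of the spaces}

Let $\fd(k)=\big||\tau|-|\xi|\big|/\sqrt2$ be the distance from $k$ to the light cone, and let $\Sigma_L=\{\fd\le L\}$. The function $\fd$ is even, and we have
\begin{gather}
k\in\Sigma_L,\quad |k'|\le 2M\quad\Longrightarrow\quad \pm k\pm k'\in\Sigma_{4(L\vee M)},\label{e:sum}\\
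|k|\ge N/2,\quad \fd(k)\le N/8\quad\Longrightarrow\quad |\tau|\wedge|\xi|\ge N/6.\label{e:geom}
\end{gather}
We denote by $\Pi_L$ the multiplier with symbol $\1_{\Sigma_L}$. We also set $\tilde\Pi_1=\Pi_1$ and $\tilde\Pi_L=\Pi_L-\Pi_{L/2}$ for $L\ge2$. Half a derivative in $L^p$ is measured by
\[
[g]_p=\|g\|_p+\sup_{y\ne0}|y|^{-1/2}\|\delta_yg\|_p ,
\]
so that
\begin{equation}\label{e:half}
\|P_Mg\|_p+\|g-S_Mg\|_p\lesssim M^{-1/2}[g]_p .
\end{equation}

\begin{definition}\label{def:X}
The Banach space $\cc$ consists of the sums $\psi=\sum_K\sum_{L\le K}\psi_{K,L}$, where $\psi_{K,L}$ has its spectrum in $\{|k|\le K\}\cap\Sigma_L$ and $\|\psi_{K,L}\|_4\le A(KL)^{-1/2}$. The norm $\|\psi\|_\cc$ is the infimum of the admissible constants $A$. We set $\cx=\cc+H^1$ and, for $u\in\cx$,
\[
\sR(u)=1+\inf\big\{\|\psi\|_\cc^2+\|v\|_{H^1}:\ u=\psi+v\big\}.
\]
A function on $\R_+\times\R^d$ belongs to $\cx_\loc$ if it agrees on each bounded set with an element of $\cx$.
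\end{definition}

\begin{lemma}\label{lem:basic}
\textnormal{(i)} We have $[\psi]_4\lesssim\|\psi\|_\cc$.

\noindent\textnormal{(ii)} Multiplication by a function $\phi\in C_c^\infty$ is bounded on $\cc$.

\noindent\textnormal{(iii)} If $\sup_j\sR(u_j)\le R$, then a subsequence of $(u_j)$ converges in $L^2_\loc$ to some $u\in\cx$ with $\sR(u)\le R$.
\end{lemma}

\begin{proof}
Item (i) follows from Bernstein's inequality and $\sum_KK^{-1/2}(1\wedge K|y|)\lesssim|y|^{1/2}$. For (ii), the spectrum of $P_M\phi\cdot\psi_{K,L}$ lies in $\{|k|\le4MK\}\cap\Sigma_{4ML}$. Hence $\|P_M\phi\cdot\psi\|_\cc\le4M\|P_M\phi\|_\infty\|\psi\|_\cc$, which is summable in $M$. For (iii), extract weak limits of the $H^1$ parts and of all the pieces $\psi_{K,L}$. The convergence is strong in $L^2_\loc$ by (i) and the Kolmogorov--Riesz criterion.
\end{proof}

For $\la\ge1$, consider the weight
\[
m_\la(k)=\big|(\la+i\tau)^2+|\xi|^2\big|=\big|\la+i(\tau-|\xi|)\big|\,\big|\la+i(\tau+|\xi|)\big| ,
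\]
and write $m=m_1$. Then $m\asymp\jb k\jb{\fd(k)}$, $m\le m_\la\le\la^2m$ and $m_\la\ge\la^2$.

\begin{definition}
The space $\cy_\la$ is defined by the norm $\|w\|_{\cy_\la}^2=(2\pi)^{-1-d}\int m_\la|\hat w|^2dk$, and $\cy=\cy_1$.
\end{definition}

Clearly $H^1\subset\cy\subset H^{1/2}(\R^{1+d})$. Since $\int m^{-1}d\tau\lesssim\jb\xi^{-1}\log(2+|\xi|)$ and $m(k+k')\lesssim\jb{k'}^2m(k)$, we also have
\begin{equation}\label{e:Y}
\cy\subset C_b(\R;H^s(\R^d))\quad\text{for }s<\tfrac12,\qquad\text{and}\qquad\|\phi w\|_\cy\lesssim\|\jb k\hat\phi\|_1\|w\|_\cy .
\end{equation}

\subsection{Composition with smooth functions}

Finite speed of propagation allows us to work in a bounded region.

\begin{notation}\label{not:loc}
We fix an integer $T\ge1$ and a function $\chi\in C_c^\infty(\R^d)$ equal to $1$ on $\bfb_{2T}$. We set
\[
Q=[0,T]\times\supp\chi,\qquad \co_T=\{0\le t\le T,\ |x|\le2T-t\}\subset Q .
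\]
We also fix $\Theta\in C_c^\infty(\R^{1+d})$ equal to $1$ near $Q$. All constants may depend on these choices.
\end{notation}

\begin{definition}\label{def:A}
For $R\ge1$, the class $\ca(R)$ consists of the real functions $f$ supported in $\supp\Theta$ with $\|f\|_\infty\le1$ and $[f]_4\le R^{1/2}$ which have the following property. For all $L\le K$ one can write
\begin{equation}\label{e:A}
P_Kf=g+r,\qquad \|g\|_4\le R^{1/2}K^{-1/2},\qquad \|r\|_2\le R(KL)^{-1/2},
\end{equation}
where the spectrum of $g$ lies in $\Sigma_{4L}$.
\end{definition}

If $f\in\ca(R)$, then $[f]_2\lesssim R^{1/2}$ because the support of $f$ is bounded. Moreover,
\begin{equation}\label{e:A2}
\|\tilde\Pi_LP_Kf\|_2\lesssim R(KL)^{-1/2}\quad\text{for all }K,L,\qquad\text{and}\qquad \sum_{K\le N^2}\|P_Kf\|_\cy\lessapprox R .
\end{equation}
Indeed, $\tilde\Pi_LP_K=0$ for $L>2K$. The first bound follows from \eqref{e:half} if $L\le4$, and otherwise from \eqref{e:A} with $L/8$ in place of $L$. The second bound follows from the first.

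The next result is the only place where the nonlinearity is analyzed. Notice that the same $R$ appears in the hypothesis and in the conclusion.

\begin{proposition}\label{prop:comp}
Let $\Phi\in C_b^2(\R^{n};\R)$, and let $\phi$ be a smooth real function supported in $\supp\Theta$. There is a constant $c=c(\Phi,\phi)$ such that $\phi\,\Phi(u)\in c\,\ca(R)$ for every $u\in\cx$ with $\sR(u)\le R$.
\end{proposition}

\begin{proof}
Write $u=\psi+v$ with $\|\psi\|_\cc^2+\|v\|_{H^1}\le R$. Then $\|\delta_y\psi\|_4^2+\|\delta_yv\|_2\lesssim R|y|$. Set $f=\phi\,\Phi(u)$ and $b=\phi\,\nabla\Phi(u)$. Since $\Phi$ and $\nabla\Phi$ are bounded and Lipschitz,
\[
|\delta_yf|+|\delta_yb|\lesssim|\delta_y\phi|+|\delta_y\psi|+|\delta_yv|^{1/2}.
\]
Therefore $[f]_4+[b]_4\lesssim R^{1/2}$. For $K=1$ we take $g=0$ in \eqref{e:A}, so let $K\ge2$.

Taylor's formula gives $|\delta_yf-b\cdot\delta_yu|\lesssim|\delta_y\phi|+|\delta_yu|^2\wedge|\delta_yu|$. By comparing $|\delta_y\psi|$ with $|\delta_yv|$, we see that the last minimum is at most $4|\delta_y\psi|^2+2|\delta_yv|$. Hence
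\[
\|\delta_yf-b\cdot\delta_y\psi\|_2\lesssim R|y| .
\]
We integrate this against the kernel of $P_K$, which has mean zero, and obtain
\begin{equation}\label{e:para}
\|P_Kf-b\cdot P_K\psi\|_2\lesssim RK^{-1}\le R(KL)^{-1/2}.
\end{equation}

Next decompose $\psi$ as in Definition \ref{def:X} with $A\le2R^{1/2}$. Only the pieces $\psi_{K',L'}$ with $K'\ge K/2$ contribute to $P_K\psi$. Write $P_K\psi=\psi'+\psi''$, where $\psi'$ collects the pieces with $L'\le L$. Then $\psi'$ has its spectrum in $\Sigma_L$, and
\[
\|\psi'\|_4\lesssim R^{1/2}K^{-1/2},\qquad\|\psi''\|_4\lesssim R^{1/2}(KL)^{-1/2}.
\]
Set $g=S_Lb\cdot\psi'$. Its spectrum lies in $\Sigma_{4L}$ by \eqref{e:sum}, and $\|g\|_4\lesssim R^{1/2}K^{-1/2}$. Finally, by \eqref{e:half},
\[
\|b\cdot P_K\psi-g\|_2\le\|b-S_Lb\|_4\|\psi'\|_4+\|b\|_4\|\psi''\|_4\lesssim R(KL)^{-1/2}.
\]
Together with \eqref{e:para}, this proves \eqref{e:A} up to a constant factor.
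\end{proof}

\section{Action of the wave kernel}\label{sec:kernel}

\subsection{The damped kernel}

Let $G$ be the forward fundamental solution of $\partial_t^2-\Delta$. It is supported in $\{|x|\le t\}$, and its spatial Fourier transform is $\1_{t>0}\sin(t|\xi|)/|\xi|$. We denote by $\cg_\la$ the space-time convolution with $e^{-\la t}G$, and we set $\cg=\cg_1$. The symbol of $\cg_\la$ is $((\la+i\tau)^2+|\xi|^2)^{-1}$, whose modulus is $1/m_\la$. Consequently
\begin{equation}\label{e:G}
\|\cg F\|_{H^1}\lesssim\|\jb\fd^{-1}\hat F\|_2\lesssim\|F\|_2,\qquad
\|\cg_\la F\|_{\cy_\la}=\sup_{\|w\|_{\cy_\la}\le1}\Big|\int F\,w\Big| .
\end{equation}
For compactly supported $F$ we have $G*F=e^{\la t}\cg_\la(e^{-\la t}F)$.

\subsection{Strichartz and local smoothing bounds}

Two estimates in $L^4$ will be needed. The first one is used for uniqueness.

\begin{lemma}\label{lem:strich}
If $d\le3$, then $\|S_{N^2}w\|_4\lessapprox\|w\|_\cy$.
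\end{lemma}

\begin{proof}
Let $w'=\tilde\Pi_LP_Kw$. There are $O(\log^2(2N))$ relevant pairs $(K,L)$, so it suffices to show that $\|w'\|_4\lesssim(KL)^{1/2}\|w'\|_2$. For $d\le2$, the spectrum of $w'$ has measure $O(K^2L)$, and the Hausdorff--Young inequality gives the claim. For $d=3$, the substitution $\tau=\pm|\xi|+s$ yields
\[
w'(t)=\sum_\pm\int_{|s|\le2L}e^{its}e^{\pm it|\nabla|}h_s^\pm\,ds,\qquad \sum_\pm\int\|h^\pm_s\|^2_{L^2(\R^3)}ds\lesssim\|w'\|_2^2,
\]
where $h_s^\pm$ has its spectrum in $\{|\xi|\le2K\}$. We conclude with the Strichartz inequality $\|e^{\pm it|\nabla|}h\|_4\lesssim\|h\|_{\dot H^{1/2}(\R^3)}$ of \cite{str77} and the Cauchy--Schwarz inequality in $s$.
\end{proof}

The second estimate requires smooth projections. Let $q(k)=\tau^2-|\xi|^2$. For $L\le K$, let $P_{K,L}$ be the product of $P_K$ with the multiplier of symbol
\[
\vartheta\Big(\frac{q}{4KL}\Big)-\1_{L\ge2}\,\vartheta\Big(\frac{q}{2KL}\Big).
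\]
Then $\sum_{L\le K}P_{K,L}=P_K$. On the support of the symbol of $P_{K,L}$ we have $\fd\le12L$, and also $\fd\ge L/2$ if $L\ge2$. Thus $m\asymp KL$ there, and
\begin{equation}\label{e:Cnorm}
\|\psi\|_\cc\lesssim\sup_{L\le K}\,(KL)^{1/2}\|P_{K,L}\psi\|_4 .
\end{equation}

Set $s_1=s_2=0$ and $s_3=\frac14$, so that $\rho_d=2-2s_d$. We use the following form of the local smoothing theorem. If $d\le3$, $s>s_d$, $\Lambda\ge1$, and $h$ has its spectrum in $\{\Lambda/10\le|\xi|\le4\Lambda\}$, then
\begin{equation}\label{e:LS}
\|e^{\pm it|\nabla|}h\|_{L^4([1,2]\times\R^d)}\lesssim\Lambda^s\|h\|_{L^4(\R^d)} .
\end{equation}
This is elementary for $d=1$, and it is \cite[Theorem 1.2]{gwz} for $d=2$. For $d=3$ it is the case $p=4$ of the sharp local smoothing estimate in the range $p\ge2(d+1)/(d-1)$, due to Bourgain and Demeter \cite{bd}; see also \cite{bhs}. We deduce the next statement from \eqref{e:LS} in the Appendix.

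\begin{proposition}\label{prop:LS}
Let $d\le3$ and $s>s_d$. For all $L\le K$ and $F\in L^2\cap L^4$,
\[
\|P_{K,L}\cg F\|_4\lesssim K^s(KL)^{-1}\|F\|_4 .
\]
\end{proposition}

\section{The nonlinear Young wave equation}\label{sec:young}

This section is deterministic. We fix two exponents $0<\theta<\ka<\frac12$. A \emph{noise} is a real distribution $\zeta$ supported in $Q$, and we write $\zeta_N=P_N\zeta$.

\subsection{Products with the noise}

We measure a noise by
\begin{equation}\label{e:N}
\|\zeta\|_\cn=\sup_{N,L}\frac{\|\Pi_L\zeta_N\|_\infty}{N^{1/2-\ka}(L\wedge N)^{1/2}} .
\end{equation}
Taking $L=2N$ gives $\|\zeta_N\|_\infty\le N^{1-\ka}\|\zeta\|_\cn$. When $N$ is given, we write $f^\flat=S_{N/64}f$. This function has its spectrum in $\{|k|\le N/32\}$.

\begin{lemma}\label{lem:low}
Let $\|\zeta\|_\cn\le1$, $p\in\{2,4\}$ and $\phi\in L^2$. For all $N,L$ there is $H\in L^2$ such that
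\[
\Pi_L(\phi\,\zeta_N)=\Pi_LH,\qquad\|H\|_p\lessapprox[\phi]_p\,N^{1/2-\ka}L^{1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{e:sum} we can take $H=\sum_MP_M\phi\cdot\Pi_{4(L\vee M)}\zeta_N$. Since $(L\vee M)\wedge N\le L(M\wedge N)$, the bounds \eqref{e:half} and \eqref{e:N} give
\[
\|H\|_p\lesssim[\phi]_pN^{1/2-\ka}L^{1/2}\sum_MM^{-1/2}(M\wedge N)^{1/2}.
\]
The last sum is $O(\log(2N))$.
\end{proof}

\begin{lemma}\label{lem:res}
Let $\|\zeta\|_\cn\le1$ and $f\in\ca(R)$. For every $N$ we can write
\[
(f-f^\flat)\zeta_N=\sum_{M\le8N^2}P_MH_M+F,
\]
with $H_M\in L^2$ and
\[
\|H_M\|_4\lesssim R^{1/2}N^{-\ka}(M\wedge N)^{1/2},\qquad\|F\|_2\lessapprox RN^{-\ka}.
\]
\end{lemma}

\begin{proof}
The very high frequencies of $f$ are put into $F$, because \eqref{e:half} gives
\begin{equation}\label{e:high}
\|(f-S_{N^2}f)\zeta_N\|_2\lesssim R^{1/2}N^{-1}\cdot N^{1-\ka}.
\end{equation}
It remains to treat $P_M(P_Kf\cdot\zeta_N)$ for $N/64<K\le N^2$ and $M\le8N^2$. This term vanishes unless $M\lesssim K$. We use \eqref{e:A} with $L=M\wedge K\asymp M$, in the form
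\[
P_Kf=g+\Pi_{4L}r+\sum_{4L<L'\le2K}\tilde\Pi_{L'}P_Kf .
\]
By \eqref{e:sum}, any $h$ with spectrum in $\Sigma_{L'}$ satisfies $P_M(h\,\zeta_N)=P_M(h\,\Pi_{4(L'\vee M)}\zeta_N)$. For $h=g$ we have $L'=4L$ and
\[
\|g\,\Pi_{4(L'\vee M)}\zeta_N\|_4\lesssim R^{1/2}K^{-1/2}N^{1/2-\ka}(M\wedge N)^{1/2}.
\]
The sum of these products over $K$ defines $H_M$. Each of the other terms $h$ has its spectrum in some $\Sigma_{L'}$ with $L'\gtrsim M$, and $\|h\|_2\lesssim R(KL')^{-1/2}$ by \eqref{e:A} and \eqref{e:A2}. Hence
\[
\|P_M(h\,\zeta_N)\|_2\lesssim R(KL')^{-1/2}N^{1/2-\ka}(L')^{1/2}\lesssim RN^{-\ka}.
\]
There are $O(\log^3(2N))$ such terms, and we put them into $F$.
\end{proof}

We can now say which noises are admissible, and define the Young integral against them.

\begin{definition}\label{def:P}
Let $\|\zeta\|_\cp$ be the infimum of the constants $X$ with the following property. For all $R\ge1$, $f\in\ca(R)$ and $N$, one can write
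\begin{equation}\label{e:P}
\cg(f\zeta_N)=\psi_N+v_N,\qquad\|\psi_N\|_\cc\le XN^{-\theta}R^{1/2},\qquad\|v_N\|_{H^1}\le XN^{-\theta}R .
\end{equation}
We set $\tn\zeta=\|\zeta\|_\cn+\|\zeta\|_\cp$. If $\tn\zeta<\infty$ and $f$ is a multiple of an element of $\ca(R)$, we define
\begin{equation}\label{e:young}
\cg(f\zeta)=\sum_N\cg(f\zeta_N).
\end{equation}
\end{definition}

The series \eqref{e:young} converges in $\cx$, and its sum is linear and continuous in $\zeta$ for the norm $\tn\cdot$. If $\zeta$ is a bounded function, then $\sum_Nf\zeta_N=f\zeta$ in $L^2$, so that \eqref{e:young} agrees with the classical expression.

\begin{proposition}\label{prop:det}
If $d\le3$ and $\theta<\ka-s_d$, then $\|\zeta\|_\cp\lesssim\|\zeta\|_\cn$.
\end{proposition}

\begin{proof}
Assume $\|\zeta\|_\cn=1$. With the notation of Lemma \ref{lem:res}, set
\[
v_N=\cg F,\qquad\psi_N=\cg(f^\flat\zeta_N)+\sum_{M\le8N^2}\cg P_MH_M .
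\]
The bound on $v_N$ follows from \eqref{e:G}. To bound $\psi_N$ we use \eqref{e:Cnorm} and Proposition \ref{prop:LS}. The term $P_{K,L}\cg(f^\flat\zeta_N)$ vanishes unless $K\asymp N$. In that case, Lemma \ref{lem:low} with $p=4$ and $16L$ in place of $L$ gives
\[
(KL)^{1/2}\|P_{K,L}\cg(f^\flat\zeta_N)\|_4\lessapprox N^{s_d}(NL)^{-1/2}R^{1/2}N^{1/2-\ka}L^{1/2}=R^{1/2}N^{s_d-\ka}.
\]
The term $P_{K,L}\cg P_MH_M$ vanishes unless $K\asymp M\lesssim N^2$, and then
\[
(KL)^{1/2}\|P_{K,L}\cg P_MH_M\|_4\lessapprox K^{s_d-1/2}(K\wedge N)^{1/2}R^{1/2}N^{-\ka}\le R^{1/2}N^{s_d-\ka}.\qedhere
\]
\end{proof}

\subsection{The linearized equation}

The difference of two solutions solves a wave equation with a potential $b\,\zeta$. We show that this potential is controlled by $\|\zeta\|_\cn$ alone.

\begin{proposition}\label{prop:tri}
Let $d\le3$ and $b\in\ca(R)$. Then
\[
\Big|\int b\,w_1w_2\,\zeta_N\Big|\lessapprox RN^{-\ka}\|\zeta\|_\cn\|w_1\|_\cy\|w_2\|_\cy .
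\]
\end{proposition}

\begin{proof}
Normalize the three norms to $1$. Since $\|w_i-S_{N^2}w_i\|_2\lesssim N^{-1}$ and $\|b\,\zeta_N\|_\infty\le N^{1-\ka}$, we may replace $w_i$ by $S_{N^2}w_i$. We then have $[w_i]_2\lesssim1$, and $\|w_i\|_4\lessapprox1$ by Lemma \ref{lem:strich}. H\"older's inequality yields
\[
\|w_1w_2\|_2+[w_1w_2]_{4/3}\lessapprox1 .
\]
Lemma \ref{lem:res} and \eqref{e:half} now give
\[
\Big|\int(b-b^\flat)w_1w_2\,\zeta_N\Big|\le\sum_{M\le8N^2}\|H_M\|_4\|P_M(w_1w_2)\|_{4/3}+\|F\|_2\|w_1w_2\|_2\lessapprox RN^{-\ka}.
\]

Next, the spectra of $b^\flat w_1^\flat w_2^\flat$ and $\zeta_N$ are disjoint. Hence $\int b^\flat w_1w_2\zeta_N$ is the sum of two terms of the form $\int w\,\phi\,\zeta_N$, namely those with
\[
(w,\phi)=(w_1-w_1^\flat,\ b^\flat w_2)\qquad\text{and}\qquad(w,\phi)=(w_2-w_2^\flat,\ b^\flat w_1^\flat).
\]
In both cases $\|\tilde\Pi_Lw\|_2\lesssim(NL)^{-1/2}$, and
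\[
[\phi]_2\lesssim\max_i\big(\|b\|_\infty[w_i]_2+[b]_4\|w_i\|_4\big)\lessapprox R^{1/2}.
\]
By Lemma \ref{lem:low} with $p=2$,
\[
\Big|\int w\,\phi\,\zeta_N\Big|\le\sum_{L\le2N^2}\|\tilde\Pi_Lw\|_2\|\Pi_L(\phi\,\zeta_N)\|_2\lessapprox R^{1/2}N^{-\ka}.\qedhere
\]
\end{proof}

Take for $w_1$ a test function equal to $1$ on $\supp\Theta$, and use \eqref{e:G}. For $d\le3$ and $f\in\ca(R)$, we obtain
\begin{equation}\label{e:GY}
\|\cg(f\zeta)\|_\cy\lesssim R\,\|\zeta\|_\cn .
\end{equation}

\begin{proposition}\label{prop:lin}
Let $d\le3$ and $A\ge1$. Let $\zeta$ be a noise which is a bounded function, with $\|\zeta\|_\cn\le A$, and let $b$ be an $n\times n$ matrix with entries in $c\,\ca(A)$. For every $g\in\cy$, the equation
\begin{equation}\label{e:lin}
w=g+\cg(b\,\zeta\,w)
\end{equation}
has a solution with $\|w\|_\cy\le\exp(CA^C)\|g\|_\cy$, where $C$ does not depend on $A,b,\zeta,g$. Any function in $L^2_\loc$ that satisfies \eqref{e:lin} on $\co_T$ coincides with $w$ on $\co_T$.
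\end{proposition}

\begin{proof}
Recall that $\|w\|_2\le\la^{-1}\|w\|_{\cy_\la}$ and $\|w\|_\cy\le\|w\|_{\cy_\la}$. We use the $L^\infty$ bound on $\zeta_N$ for $N\le N_0$, and Proposition \ref{prop:tri} for $N>N_0$. By \eqref{e:G}, this gives
\begin{equation}\label{e:contr}
\|\cg_\la(b\,\zeta\,w)\|_{\cy_\la}\le C\big(AN_0\la^{-2}+A^2N_0^{-\theta}\big)\|w\|_{\cy_\la}.
\end{equation}
Choose first $N_0$ and then $\la$, both polynomial in $A$, so that the factor on the right is at most $\frac12$. A Neumann series produces $w_\la\in\cy_\la$ such that
\[
w_\la=\Theta e^{(1-\la)t}g+\cg_\la(b\,\zeta\,w_\la),
\]
and $\|w_\la\|_\cy\le e^{C\la}\|g\|_\cy$ by \eqref{e:Y}. Set $w=g+\cg(b\,\zeta\,\Theta e^{(\la-1)t}w_\la)$. Then $w=e^{(\la-1)t}w_\la$ on $Q$, so $w$ solves \eqref{e:lin}. Its norm is bounded by means of \eqref{e:Y} and of \eqref{e:contr} with $\la=N_0=1$.

Finally, if $F$ is supported in $\{t\ge0\}$, the restriction of $\cg F$ to $\co_T$ depends only on the restriction of $F$ to $\co_T$. Since $b\,\zeta$ is bounded, the last assertion follows from Gronwall's lemma in $L^2(\R^d)$.
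\end{proof}

\subsection{Global wellposedness}

Let $\sigma\in C^3_b$. Let $u_\lin\in H^1_\loc(\R^{1+d})$ be the free wave with data $(u_0,u_1)\in H^1_\loc\times L^2_\loc$. For $\bar u\in\cx$ we set $\bff(\bar u)=\Theta e^{-t}\sigma(\bar u)$. By Proposition \ref{prop:comp}, the components of $\bff(\bar u)$ belong to $c\,\ca(\sR(\bar u))$. The localized version of \eqref{e:wave} is
\begin{equation}\label{e:loc}
\bar u=\Theta u_\lin+\Theta e^t\,\cg\big(\bff(\bar u)\zeta\big).
\end{equation}
If $\zeta$ is a bounded function, Picard iteration and the energy inequality give a unique solution $U\in H^1_\loc$ of $U=u_\lin+G*(\sigma(U)\zeta)$. Then $\bar u=\Theta U\in H^1$ solves \eqref{e:loc}, and we call it the classical solution.

\begin{proposition}\label{prop:apriori}
Let $d\ge1$, and let $\zeta$ be a noise which is a bounded function. The classical solution of \eqref{e:loc} satisfies
\[
\sR(\bar u)\le2\|\Theta u_\lin\|_{H^1}+C(1+\tn\zeta)^{1+2/\theta}.
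\]
\end{proposition}

\begin{proof}
Set $X=1+\tn\zeta$, $f=\bff(\bar u)$ and $R=\sR(\bar u)$. Note that $R$ is finite. For $N\le N_0$ we only use the boundedness of $\sigma$, which gives
\[
\|\cg(f\zeta_N)\|_{H^1}\lesssim\|f\|_2\|\zeta_N\|_\infty\lesssim XN .
\]
For $N>N_0$ we use \eqref{e:P}. Thanks to Lemma \ref{lem:basic}(ii), this yields $\bar u=\psi+v$ with
\[
\|\psi\|_\cc\le CXN_0^{-\theta}R^{1/2},\qquad\|v\|_{H^1}\le\|\Theta u_\lin\|_{H^1}+CXN_0+CXN_0^{-\theta}R .
\]
Consequently
\[
R\le\|\Theta u_\lin\|_{H^1}+CXN_0+CX^2N_0^{-\theta}R .
\]
It remains to choose $N_0\asymp X^{2/\theta}$ so that the last term is at most $R/2$.
\end{proof}

As usual, a Stratonovich integral is understood as a limit of integrals against regularized noises.

\begin{definition}\label{def:sol}
Let $(V_j)$ be a sequence of continuous functions on $\R^{1+d}$. A Stratonovich solution relative to $(V_j)$ is a function $u\in\cx_\loc$ such that
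\begin{equation}\label{e:mild}
u=u_\lin+\lim_{j\to\infty}G*\big(\1_{t>0}\,\sigma(u)V_j\big)\qquad\text{in }L^2_\loc(\R_+\times\R^d).
\end{equation}
For equation \eqref{e:wave}, we take $V_j=\dot W^{\ep}$ with $\ep=2^{-j}$.
\end{definition}

\begin{theorem}\label{thm:det}
Assume that for every integer $T$ there is a noise $\zeta$ with $\tn\zeta<\infty$ such that the functions $\zeta^j=\1_{[0,T]}\chi V_j$ satisfy $\tn{\zeta^j-\zeta}\to0$. Then a Stratonovich solution $u$ exists.

If $d\le3$, it is unique, it belongs to $C(\R_+;H^s_\loc)$ for $s<\frac12$, and it is a locally Lipschitz function of the data. More precisely, let $\bar u\in\cx$ agree with $u$ on $\co_T$. Let $\bar u'$ be the classical solution of \eqref{e:loc} for a bounded noise $\zeta'$ with $\tn{\zeta'}<\infty$ and a free wave $u'_\lin$. If $\sR(\bar u)+\sR(\bar u')+\|\zeta'\|_\cn\le A$, then
\begin{equation}\label{e:stab}
\sup_{0\le t\le T}\|u(t)-\bar u'(t)\|_{H^s(\bfb_T)}\le\exp(CA^C)\Big(\|\Theta(u_\lin-u'_\lin)\|_{H^1}+\|\zeta-\zeta'\|_\cn\Big).
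\end{equation}
\end{theorem}

\begin{proof}
\textit{Step 1: Localization.} Let $u\in\cx_\loc$, and let $\bar u\in\cx$ agree with $u$ on $\co_T$. On $\co_T$ we have
\[
G*\big(\1_{t>0}\sigma(u)V_j\big)=e^t\cg\big(\bff(\bar u)\zeta^j\big),
\]
and $\cg(\bff(\bar u)\zeta^j)\to\cg(\bff(\bar u)\zeta)$ in $\cx$. Thus the limit in \eqref{e:mild} always exists. Moreover, $u$ is a solution if and only if \eqref{e:loc} holds on $\co_T$ for every $T$.

\smallskip\noindent
\textit{Step 2: Existence.} Let $\bar u_j$ be the classical solution for $\zeta^j$. On $\co_T$ it agrees with the solution $u_j$ of \eqref{e:wave} driven by $V_j$, which does not depend on $T$. By Proposition \ref{prop:apriori}, $\sR(\bar u_j)\le R$ for some $R$ and all large $j$. By Lemma \ref{lem:basic}(iii) and a diagonal argument, there is a subsequence along which $\bar u_j\to\bar u$ in $L^2_\loc$ for every $T$, with $\sR(\bar u)\le R$. In particular $u_j$ converges to some $u\in\cx_\loc$.

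Since $\bff(\bar u_j)\to\bff(\bar u)$ in $L^2$, we have $\cg(\bff(\bar u_j)\zeta^j_N)\to\cg(\bff(\bar u)\zeta_N)$ in $H^1$ for each $N$. By \eqref{e:P}, the sums over $N>N_0$ are $O(N_0^{-\theta})$ in $\cx$, uniformly in $j$. Hence $\bar u$ solves \eqref{e:loc}, and $u$ is a solution by Step 1.

\smallskip\noindent
\textit{Step 3: Stability.} Let $d\le3$, and let $u$ be any solution. By Step 1, the function $w=e^{-t}(\bar u-\bar u')$ satisfies $w=g+\cg(b\,\zeta'w)$ on $\co_T$, where
\[
g=\Theta e^{-t}(u_\lin-u'_\lin)+\cg\big(\bff(\bar u)(\zeta-\zeta')\big),\qquad b=\Theta\int_0^1D\sigma\big(r\bar u+(1-r)\bar u'\big)\,dr .
\]
Proposition \ref{prop:comp}, applied to the pair $(\bar u,\bar u')$, shows that the entries of $b$ lie in $c\,\ca(A)$. The norm $\|g\|_\cy$ is controlled by \eqref{e:GY}. Proposition \ref{prop:lin} and \eqref{e:Y} now give \eqref{e:stab}, as well as the continuity of $u$ in time.

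Taking $\zeta'=\zeta^j$ and $u'_\lin=u_\lin$, we see that every solution is the limit of the whole sequence $(u_j)$. This proves uniqueness. Taking $\zeta'=\zeta^j$ with different data, and letting $j\to\infty$, gives the Lipschitz dependence.
\end{proof}

\begin{remark}\label{rem:linear}
For $\sigma(u)=u$ and $d\le3$, only the norm $\|\cdot\|_\cn$ is needed, with any $\ka>0$. Indeed, $e^{-t}u_j$ agrees on $\co_T$ with the solution $w_j$ of \eqref{e:lin} for $b=\Theta$, $g=\Theta e^{-t}u_\lin$ and the noise $\zeta^j$. The difference $w_j-w_i$ solves the same equation with $g=\cg(\Theta(\zeta^j-\zeta^i)w_i)$. Propositions \ref{prop:tri} and \ref{prop:lin} then show that $(u_j)$ converges in $C([0,T];H^s(\bfb_T))$.
\end{remark}

\section{The case of Gaussian noises}\label{sec:gauss}

\subsection{Regularity of the noise near the cone}

Assume (A) or (B). Set $\rho=\rho_d$ in the first case and $\rho=2$ in the second. Choose $\eta_0\in(0,1)$ and exponents
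\[
\al_0=a_0+2\eta_0,\qquad\al\ge a+2\eta_0,\qquad\text{such that}\qquad\beta:=\al_0+\al\in(1,\rho).
\]
We then fix $\ka$ and $\theta$ with
\begin{equation}\label{e:param}
0<\theta<\ka-\Big(1-\frac\rho2\Big),\qquad\ka<1-\frac\beta2 .
\end{equation}
Everything we need to know about $\dot W$ is contained in the next lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:dom}
There is an even function $\nu(k)=\jb\tau^{\al_0-1}\nu_1(\xi)\lesssim\jb k^2$ such that
\begin{equation}\label{e:nu}
\int_{|\xi|\le N}\nu_1(\xi)\,d\xi\lesssim N^\al,\qquad\text{and}\qquad\nu_1(\xi)\lesssim\jb\xi^{\al-d}\ \text{ under \textnormal{(B)}},
\end{equation}
and with the following property. For $\ep\in(0,1]$, each of
\[
\1_{[0,T]}\chi\dot W,\qquad\1_{[0,T]}\chi\dot W^\ep,\qquad\ep^{-\eta_0}\1_{[0,T]}\chi(\dot W-\dot W^\ep)
\]
defines a centered Gaussian noise $\zeta$ such that, for all Schwartz functions $\phi$,
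\begin{equation}\label{e:dom}
\E|\zeta(\phi)|^2\le\int|\hat\phi(k)|^2\nu(k)\,dk .
\end{equation}
\end{lemma}

A centered Gaussian noise satisfying \eqref{e:dom} will be called \emph{dominated}. All the bounds below are uniform over dominated noises. By density, \eqref{e:dom} extends to every $\phi\in L^2$ with compact spectrum. Applying it to $\phi(z)=\Theta(z)e^{-ik\cdot z}$ gives $\E|\hat\zeta(k)|^2\lesssim\jb k^2$, and therefore
\begin{equation}\label{e:crude}
\E\|\zeta_N\|_2^2\lesssim N^{d+3}.
\end{equation}

\begin{proposition}\label{prop:N}
If $\zeta$ is dominated, then $\E\|\zeta\|_\cn^p\le C_p$ for every $p<\infty$.
\end{proposition}

\begin{proof}
Let $h=\Pi_L\zeta_N$ with $L\le2N$. The variance of $h(z)$ is at most the integral of $\nu$ over the support of the symbol of $\Pi_LP_N$. If $L\le N/8$, then $|\tau|\asymp N$ on this set by \eqref{e:geom}, and for each $\xi$ the variable $\tau$ ranges over a set of length $O(L)$. If $L>N/8$, we simply use $\int_{|k|\le2N}\nu\lesssim N^\beta$. In both cases
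\[
\sup_z\E\, h(z)^2\lesssim N^{\beta-1}L .
\]
Since $h(z)$ is Gaussian, \eqref{e:crude} yields $\E\|h\|_p^p\lesssim(N^{\beta-1}L)^{p/2-1}N^{d+3}$ for $p\ge2$. We combine this with Bernstein's inequality $\|h\|_\infty\lesssim N^{(1+d)/p}\|h\|_p$ for large $p$. It follows that, for every $p$,
\[
\big(\E\|h\|_\infty^p\big)^{1/p}\lessapprox N^{(\beta-1)/2}L^{1/2}.
\]
As $(\beta-1)/2<\frac12-\ka$, we can bound the supremum in \eqref{e:N} by a sum over $N$ and $L\le2N$.
\end{proof}

Under (A), Propositions \ref{prop:det} and \ref{prop:N} already control $\tn\zeta$. Under (B), the norm $\|\zeta\|_\cp$ has to be estimated directly.

\subsection{A random smoothing effect}

For a deterministic coefficient $f$, a Gaussian computation bounds $\cg(f^\flat\zeta_N)$ in $L^4$ with no loss of derivatives. In \eqref{e:P}, however, $f$ may depend on the noise in an arbitrary way. The next lemma passes from one situation to the other, at the cost of an error in $L^2$. All functions in it are real valued.

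\begin{lemma}\label{lem:var}
Let $Z$ be a centered Gaussian element of $L^2$ such that $\E\jb{Z,\phi}^2\le\varsigma^2\|\phi\|_2^2$ for all $\phi\in L^2$. Let $E$ be a separable closed subspace of $L^\infty$, and let $\sfp$ be a continuous seminorm on $L^2$ such that
\[
\E\,\sfp(gZ)\le A\|g\|_\infty\qquad\text{for every }g\in E .
\]
Let $\pi$ be a centered Gaussian measure on $E$ with Cameron--Martin space $\ch$, and assume that $\int\|g\|_\infty^2\,\pi(dg)\le1$. Then there is a random variable $\Lambda\ge1$ with $\E\Lambda\le2$ such that the following holds almost surely. For every $h\in\ch$ with $\|h\|_\infty\le1$, one can write $hZ=F'+F''$ with
\[
\sfp(F')\le6A,\qquad\|F''\|_2\le6\varsigma\big(\|h\|_\ch+\sqrt{\log\Lambda}\big).
\]
\end{lemma}

\begin{proof}
Let $\mathrm{Pr}$ be the nearest point projection of $L^2$ onto the closed convex set $B=\{\sfp\le2A\}$. For $g\in E$, set $|g|=1\vee\|g\|_\infty$ and
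\[
D(g)=\varsigma^{-1}\operatorname{dist}_{L^2}\big(gZ/|g|,\,B\big).
\]
For fixed $g$, this is a $\varsigma^{-1}$-Lipschitz function of $Z$. By Markov's inequality it vanishes with probability at least $\frac12$. The Gaussian isoperimetric inequality (see \cite{ledoux}) thus gives $\PP(D(g)>r)\le\frac12e^{-r^2/2}$ for $r>0$, whence $\E\, e^{D(g)^2/4}\le2$. By Fubini's theorem,
\[
\Lambda=\int e^{D(g)^2/4}\,\pi(dg)
\]
satisfies $\E\Lambda\le2$.

Now fix a realization of $Z$ with $\Lambda<\infty$, and fix $h$. Let $\pi_h$ be the translate of $\pi$ by $h$. By the Cameron--Martin formula, its relative entropy with respect to $\pi$ is $\frac12\|h\|_\ch^2$. The Donsker--Varadhan inequality therefore reads
\[
\frac14\int D^2\,d\pi_h\le\frac12\|h\|_\ch^2+\log\Lambda .
\]
We also have $\int|g|^2\,\pi_h(dg)\le5$. Define, as a Bochner integral in $L^2$,
\[
F'=\int|g|\,\mathrm{Pr}\big(gZ/|g|\big)\,\pi_h(dg).
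\]
Then $\sfp(F')\le2A\int|g|\,d\pi_h\le6A$. Since $hZ=\int gZ\,\pi_h(dg)$, the Cauchy--Schwarz inequality gives
\[
\|hZ-F'\|_2\le\varsigma\int|g|\,D(g)\,\pi_h(dg)\le\sqrt5\,\varsigma\big(2\|h\|_\ch^2+4\log\Lambda\big)^{1/2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:P}
Assume \textnormal{(B)} and let $\zeta$ be dominated. Then $\|\zeta\|_\cp$ is bounded by a random variable $X$ with $\E X^p\le C_p$ for every $p<\infty$.
\end{theorem}

\begin{proof}
For $N<64$ we take $\psi_N=0$ in \eqref{e:P} and use \eqref{e:G}. Let $N\ge64$ and $f\in\ca(R)$. Set $f^\natural=S_{N^2}f-f^\flat$ and $Z=\Pi_{N/8}\zeta_N$. Then
\begin{equation}\label{e:four}
f\zeta_N=(f-S_{N^2}f)\zeta_N+f^\flat(\zeta_N-Z)+f^\natural\zeta_N+f^\flat Z .
\end{equation}
Only the last term will contribute to $\psi_N$.

\smallskip\noindent
\textit{Step 1: The first two terms.} The first term is handled by \eqref{e:high}. The second has $L^2$ norm $O(N^{1-\ka}\|\zeta\|_\cn)$, and its spectrum lies in $\{\fd\ge N/16\}$. By \eqref{e:G}, the images of both terms under $\cg$ have $H^1$ norm $O(RN^{-\ka}\|\zeta\|_\cn)$.

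\smallskip\noindent
\textit{Step 2: An integral bound.} We claim that
\begin{equation}\label{e:I}
I_N:=\sup_{k'}\int_{|k|\le2N}\frac{\nu(k)\,dk}{\jb{\fd(k+k')}}\lessapprox N^{\beta-1}.
\end{equation}
Consider the region $\jb\tau\asymp J_0$, $\jb\xi\asymp J$, where $J_0,J\lesssim N$ are dyadic. Integrating first in $\tau$ shows that the integral of $\jb{\fd(k+k')}^{-1}$ over this region is $\lessapprox J^d$. We can also integrate first in $\xi$, in polar coordinates centered at $-\xi'$. A sphere meets a ball of radius $O(J)$ in a set of area $O(J^{d-1})$, so the same integral is $\lessapprox J_0J^{d-1}$. By \eqref{e:nu}, the contribution of the region to $I_N$ is therefore
\[
\lessapprox J_0^{\al_0-1}J^{\al-d}\,\frac{J_0J^d}{J_0\vee J}\le(J_0\vee J)^{\beta-1}.
\]
Since $\beta>1$, this proves \eqref{e:I}.

\smallskip\noindent
\textit{Step 3: The third term.} The spectrum of $f^\natural$ lies in $\mathcal D=\{N/64\le|k|\le2N^2\}$. Define a random operator on $L^2$ by
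\[
\bft_Nh(k)=\jb{\fd(k)}^{-1}\int_{\mathcal D}\hat\zeta_N(k-k')\,m(k')^{-1/2}h(k')\,dk' .
\]
By \eqref{e:G} and \eqref{e:A2},
\[
\|\cg(f^\natural\zeta_N)\|_{H^1}\lesssim\|\bft_N\|\,\|f^\natural\|_\cy\lessapprox R\,\|\bft_N\| .
\]
On $\mathcal D$ we have $m\gtrsim N\jb\fd$. For a deterministic $h$, the bound \eqref{e:dom} thus gives
\begin{align*}
\E\|\bft_Nh\|_2^2+\E\|\bft_N^*h\|_2^2
&\lesssim\iint_{|k-k'|\le2N}\frac{\nu(k-k')\big(|h(k')|^2+|h(k)|^2\big)}{N\jb{\fd(k)}^2\jb{\fd(k')}}\,dk\,dk'\\
&\lesssim N^{-1}I_N\|h\|_2^2 .
\end{align*}
Hence the operators $\E[\bft_N^*\bft_N]$ and $\E[\bft_N\bft_N^*]$ have norm $\lessapprox N^{\beta-2}$. By \eqref{e:crude}, their traces are at most $N^C$.

The noncommutative Khintchine inequality \cite{lp} states that a centered Gaussian Hilbert--Schmidt operator $\bft$ satisfies, for $2\le p<\infty$,
\[
\E\operatorname{Tr}(\bft^*\bft)^{p/2}\le C_p\Big(\operatorname{Tr}\big(\E[\bft^*\bft]\big)^{p/2}+\operatorname{Tr}\big(\E[\bft\bft^*]\big)^{p/2}\Big).
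\]
It yields $\E\|\bft_N\|^p\lessapprox N^{(\beta-2)(p/2-1)+C}$. Taking $p$ large, we conclude that for every $p$,
\begin{equation}\label{e:T}
\big(\E\|\bft_N\|^p\big)^{1/p}\lessapprox N^{\beta/2-1}.
\end{equation}

\smallskip\noindent
\textit{Step 4: The last term.} We check the hypotheses of Lemma \ref{lem:var}. By \eqref{e:geom} and \eqref{e:nu}, we have $\nu\lesssim N^{\beta-d-1}$ on the spectrum of $Z$. We may therefore take $\varsigma=CN^{(\beta-d-1)/2}$. Fix $\tilde\Theta\in C_c^\infty$ equal to $1$ near $\supp\Theta$, and let $E$ be the space of continuous functions supported in $\supp\tilde\Theta$. Set
\[
\sfp(F)=\max_{L\le K\le16N}(KL)^{1/2}\|P_{K,L}\cg S_{4N}F\|_4 ,
\]
so that $\|\cg S_{4N}F\|_\cc\lesssim\sfp(F)$ by \eqref{e:Cnorm}. Let $\ck$ be the convolution kernel of $P_{K,L}\cg S_{4N}$. By Plancherel's identity, $\|\ck\|_2^2\lesssim K^dL\,(KL)^{-2}$. For $g\in E$, the Gaussian variable $\ck*(gZ)(z)$ has variance at most $\varsigma^2(\ck^2*g^2)(z)$. By Young's inequality,
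\[
\E\|\ck*(gZ)\|_4^4\le3\varsigma^4\|\ck^2*g^2\|_2^2\le3\varsigma^4\|\ck\|_2^4\|g\|_4^4 .
\]
Summing over $K$ and $L$, we get $\E\,\sfp(gZ)\le A\|g\|_\infty$ with
\[
A\lessapprox\varsigma N^{(d-1)/2}\lesssim N^{\beta/2-1}.
\]

Let $\Xi$ be a real centered stationary Gaussian field with spectral density $(2\pi)^{-1-d}m^{-1}\1_{|k|\le N}$. Its Cameron--Martin space consists of the real elements of $\cy$ with spectrum in $\{|k|\le N\}$, endowed with the norm of $\cy$. We have
\[
\E\,\Xi(z)^2+N^{-2}\,\E|\nabla\Xi(z)|^2\lesssim\int_{|k|\le N}\frac{dk}{m(k)}\lessapprox N^{d-1}.
\]
The Gagliardo--Nirenberg inequality $\|g\|_\infty\lesssim\|g\|_p^{1-(1+d)/p}\|\nabla g\|_p^{(1+d)/p}$, with $p$ large, then gives
\[
\ell:=\big(\E\|\tilde\Theta\,\Xi\|_\infty^2\big)^{1/2}\lessapprox N^{(d-1)/2}.
\]
We take for $\pi$ the law of $\tilde\Theta\,\Xi/\ell$. The function $h=\tilde\Theta f^\flat$ satisfies $\|h\|_\infty\lesssim1$ and, by \eqref{e:A2},
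\[
\|h\|_\ch\le\ell\,\|f^\flat\|_\cy\lessapprox N^{(d-1)/2}R .
\]
Apply Lemma \ref{lem:var} to a fixed multiple of $h$, and recall that $\beta/2-1<-\ka$. We obtain a random variable $\Lambda_N$, which does not depend on $f$ or $R$, and a decomposition $hZ=F'+F''$ with
\[
\sfp(F')\lesssim N^{-\ka},\qquad\|F''\|_2\lesssim N^{-\ka}\big(R+\sqrt{\log\Lambda_N}\big).
\]
The kernel of $S_{N/64}$ decays rapidly and $\tilde\Theta=1$ near $\supp\Theta$, so $\|f^\flat-h\|_2\lesssim N^{-1}$. Thus $\|(f^\flat-h)Z\|_2\lesssim N^{-\ka}\|\zeta\|_\cn$. Finally $f^\flat Z=S_{4N}(f^\flat Z)$, and therefore
\[
\cg(f^\flat Z)=\cg S_{4N}F'+\cg S_{4N}\big(F''+(f^\flat-h)Z\big).
\]

\smallskip\noindent
\textit{Step 5: Conclusion.} Set $\psi_N=\cg S_{4N}F'$, and let $v_N$ collect all the other contributions to \eqref{e:four}. Since $\theta<\ka$, the previous steps prove \eqref{e:P} with
\[
X=C\Big(1+\|\zeta\|_\cn+\sum_{N\ge64}\big(N^\ka\|\bft_N\|+N^{\theta-\ka}\sqrt{\log\Lambda_N}\big)\Big).
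\]
This variable has bounded moments of all orders, by Proposition \ref{prop:N}, \eqref{e:T} and $\E\Lambda_N\le2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix an integer $T$, and set $\zeta=\1_{[0,T]}\chi\dot W$ and $\zeta^\ep=\1_{[0,T]}\chi\dot W^\ep$. Under (A), the choice \eqref{e:param} gives $\theta<\ka-s_d$, so Proposition \ref{prop:det} applies. Under (B) we use Theorem \ref{thm:P}. In both cases, Lemma \ref{lem:dom} and Proposition \ref{prop:N} provide random variables $X_\ep$ such that
\begin{equation}\label{e:X}
\tn\zeta+\tn{\zeta^\ep}+\ep^{-\eta_0}\tn{\zeta-\zeta^\ep}\le X_\ep,\qquad\sup_{\ep\le1}\E X_\ep^p<\infty\quad\text{for all }p .
\end{equation}
By the Borel--Cantelli lemma, the hypothesis of Theorem \ref{thm:det} holds almost surely along $\ep=2^{-j}$. This event depends neither on $\sigma$ nor on the data. We have thus proved (i), as well as the statement for $d\ge4$.

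For (ii), observe that \eqref{e:X} holds for every mollifier, with the same $\zeta$. Let $\bar u^\ep$ be the classical solution of \eqref{e:loc} for $\zeta^\ep$. It equals $u^\ep$ on $[0,T]\times\bfb_T$. By Proposition \ref{prop:apriori}, $\sR(\bar u^\ep)\lesssim(1+X_\ep)^C$. Moreover, $\sR(\bar u)$ is bounded by a finite random variable, by Step 2 of the proof of Theorem \ref{thm:det}. Hence \eqref{e:stab} shows that
\[
\ep^{-\eta_0}\sup_{t\le T}\|u^\ep(t)-u(t)\|_{H^s(\bfb_T)}
\]
is bounded in probability. On the other hand, \eqref{e:loc}, \eqref{e:Y} and \eqref{e:GY} give $\|\bar u^\ep\|_\cy\lesssim(1+X_\ep)^C$. All the moments of $\sup_{t\le T}\|u^\ep(t)\|_{H^s(\bfb_T)}$ are therefore bounded uniformly in $\ep$, and convergence in $L^p(\Omega)$ follows. \qed

\begin{remark}
Let $d\le3$ and let $u_0,u_1$ be constant. Then $u^\ep-u^{\ep'}$ is stationary in $x$, so its pointwise second moment equals its spatial average. By Theorem \ref{thm:main}(ii), $u^\ep(t,x)$ converges in $L^2(\Omega)$ for every $(t,x)$. The solution is thus a random field in the sense of \cite{dalang,chen}.
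\end{remark}

\subsection{Necessity of the threshold}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
We write $3T$ for the time horizon in the statement, and all bounds are understood along the given sequence $\ep\to0$. For $d\le3$, the kernel $G$ is a nonnegative measure. The covariance of $\dot W^\ep$ is $\Gamma_\ep=\Gamma*\tilde\vp_\ep\ge0$, where $\Gamma=c|t|^{-a_0}dt\,\gamma(dx)$ and $\tilde\vp=\vp*\vp(-\,\cdot)$. The first component of $u^\ep$ is the Gaussian field $\Psi=G*(\1_{t>0}\dot W^\ep)$. Set
\[
\mathsf v_\ep(t)=\E\,\Psi(t,x)^2,\qquad\mathsf c_\ep(t)=\E\big[\Psi(t,x)\dot W^\ep(t,x)\big]=\int_{(0,t)\times\R^d}\Gamma_\ep\,dG .
\]
Both functions are nonnegative and nondecreasing, because $G$ and $\Gamma_\ep$ are nonnegative. A family of centered Gaussian vectors in a Hilbert space which is bounded in probability has bounded second moments. Hence $\mathsf v_\ep(2T)\le C$.

\smallskip\noindent
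\textit{Step 1: $\mathsf c_\ep(T)$ is bounded.} The integral of the second component of $u^\ep$ over $[0,2T]\times\bfb_1$ is bounded in probability. It equals $\int w\,\sin(\Psi)\,\dot W^\ep$, where
\[
w(r,y)=\1_{[0,2T]}(r)\int_r^{2T}\big(G(t-r,\cdot)*\1_{\bfb_1}\big)(y)\,dt .
\]
The function $w$ is nonnegative, bounded and compactly supported, and $\int_{r>T}w>0$. Gaussian integration by parts writes this integral as $I'+I''$, where $I''=\int w\,\mathsf c_\ep\cos(\Psi)$ and $I'$ is the Skorohod integral of
\[
U=\int w(z)\sin(\Psi(z))\,\vp_\ep(z-\cdot)\,dz .
\]
The standard bound $\E(I')^2\le\E\|U\|^2+\E\|DU\|^2$ (see \cite[Section 1.3]{nualart}) gives
\[
\E(I')^2\le\big(1+\mathsf v_\ep(2T)\big)\iint w(z)w(z')\,\Gamma_\ep(z-z')\,dz\,dz'\le C,
\]
since $\Gamma$ is a locally finite measure. Thus $I''$ is bounded in probability. Set $\mathsf m_\ep=\int w\,\mathsf c_\ep$. Then $I''\le\mathsf m_\ep$, while
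\[
\E I''=\int w\,\mathsf c_\ep\,e^{-\mathsf v_\ep/2}\ge c_1\mathsf m_\ep
\]
for some $c_1>0$. Therefore $\PP(I''\ge c_1\mathsf m_\ep/2)\ge c_1/2$, which forces $\mathsf m_\ep$ to be bounded. As $\mathsf m_\ep\ge\mathsf c_\ep(T)\int_{r>T}w$, the claim follows.

\smallskip\noindent
\textit{Step 2: Conclusion.} Let $G_0$ be the restriction of $G$ to $\{t\le2|x|\}$. The explicit formulas for $d=2,3$ show that the marginal of $G_0$ in $x$ is $c_d|x|^{2-d}dx$ with $c_d>0$. We have
\[
\mathsf c_\ep(T)\gtrsim\int_{|y|\le T/4}\gamma(dy)\int_{t<T}G_0(dt,dx)\int_\R\tilde\vp_\ep(r,x-y)\,|t-r|^{-a_0}\,dr .
\]
On the support of the integrand, $|x|$ and $|t-r|$ are $O(|y|+\ep)$. For small $\ep$, the constraint $t<T$ holds automatically there. Hence
\[
\mathsf c_\ep(T)\gtrsim\int_{|y|\le T/4}(|y|+\ep)^{2-a_0-d}\,\gamma(dy).
\]
By Step 1, the function $|y|^{2-a_0-d}$ is $\gamma$-integrable near the origin. The Bessel kernel with Fourier transform $\jb\xi^{a_0-2}$ is $O(|y|^{2-a_0-d})$ near the origin and decays exponentially, so it is $\gamma$-integrable. This kernel is a positive mixture of Gaussians. By Tonelli's theorem, its integral against $\gamma$ is a multiple of $\int\jb\xi^{a_0-2}\mu(d\xi)$. This proves \eqref{e:chen}.
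\end{proof}

\appendix
\section{}\label{sec:app}

\subsection{Proof of Proposition \ref{prop:LS}}

We may assume $s<1$. The symbol of $\cg$ is $(1+2i\tau-q)^{-1}$, and its modulus is comparable to $(KL)^{-1}$ on the support of the symbol of $P_{K,L}$.

\smallskip\noindent
\textit{Case $L>K/100$.} The symbol of $KL\,P_{K,L}\cg$, viewed as a function of $k/K$, stays in a bounded subset of $C_c^\infty$. Its kernel is thus bounded in $L^1$, which gives the claim.

\smallskip\noindent
\textit{Case $L\le K/100$.} By \eqref{e:geom}, we have $|\tau|,|\xi|\ge K/6$ on the support of the symbol. The symbol therefore splits into two smooth parts according to the sign of $\tau$. They are treated in the same way, and we consider $\tau>0$. Substitute $\tau=|\xi|+L\tau'$ and $\xi=K\xi'$. Then
\[
\frac kK=\Big(|\xi'|+\frac LK\tau',\ \xi'\Big),\qquad\frac q{KL}=\tau'\Big(2|\xi'|+\frac LK\tau'\Big).
\]
Hence the symbol of $KL\,P_{K,L}\cg$ equals $\mathsf a(\tau',\xi')$, where $\mathsf a$ stays in a bounded subset of $C_c^\infty$ and is supported in $\{\frac16\le|\xi'|\le2\}$.

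Let $\check{\mathsf a}$ be the inverse Fourier transform of $\mathsf a$ in its first variable. Let $\tilde F$ be the image of $F$ under a smooth spatial cutoff to $\{K/10\le|\xi|\le4K\}$ which equals $1$ on $\{K/6\le|\xi|\le2K\}$. The operator under consideration is
\[
\mathbf MF(t)=\int_\R L\,\check{\mathsf a}\big(Lr,-i\nabla/K\big)\,e^{ir|\nabla|}\tilde F(t-r)\,dr .
\]
The spatial multiplier $\check{\mathsf a}(Lr,-i\nabla/K)$ has a kernel of $L^1$ norm $O(\jb{Lr}^{-10})$. By Jensen's inequality and Fubini's theorem,
\begin{equation}\label{e:jensen}
\|\mathbf MF\|_4^4\lesssim\int_\R\int_\R L\jb{Lr}^{-10}\big\|e^{ir|\nabla|}\tilde F(t)\big\|^4_{L^4(\R^d)}\,dr\,dt .
\end{equation}
Fix $t$ and set $h=\tilde F(t)$. For $|r|\le1/K$ we have $\|e^{ir|\nabla|}h\|_{L^4}\lesssim\|h\|_{L^4}$. For $J=2^j/K$ with $j\ge0$, a rescaling of \eqref{e:LS} gives
\[
\int_{J\le|r|\le2J}\|e^{ir|\nabla|}h\|^4_{L^4}\,dr\lesssim J(KJ)^{4s}\|h\|^4_{L^4}.
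\]
The inner integral in \eqref{e:jensen} is therefore bounded by a multiple of
\[
\Big(1+\sum_JLJ\jb{LJ}^{-10}(KJ)^{4s}\Big)\|h\|^4_{L^4}\lesssim K^{4s}\|h\|_{L^4}^4 .
\]
Integrating in $t$ ends the proof. \qed

\subsection{Proof of Lemma \ref{lem:dom}}

Set $\mu'=\jb\xi^{2\eta_0}\mu$. Under either hypothesis, $\mu'(\bfb_r)\lesssim r^\al$ for $r\ge1$. Under (B), the $\mu'$-measure of the unit ball centered at $\xi$ is $O(\jb\xi^{\al-d})$. For a large constant $C_0$, define
\[
\nu_1(\xi)=C_0\int\jb{\xi-\xi'}^{-2d-4}\,\mu'(d\xi').
\]
The bounds \eqref{e:nu} follow from Fubini's theorem and Peetre's inequality. So does $\nu_1\lesssim\jb\xi^\al$, which implies $\nu\lesssim\jb k^2$.

We have $|\hat\vp(\ep k)|\lesssim1$ and $|1-\hat\vp(\ep k)|\lesssim\ep^{\eta_0}\jb\tau^{\eta_0}\jb\xi^{\eta_0}$. Set $\phi_T=\1_{[0,T]}\phi$. By \eqref{e:spec}, each of the three noises satisfies
\[
\E|\zeta(\phi)|^2\lesssim\int|\widehat{\chi\phi_T}(\tau,\xi)|^2\,|\tau|^{a_0-1}\jb\tau^{2\eta_0}\,d\tau\,\mu'(d\xi).
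\]
Let $\chi_0\in C_c^\infty(\R)$ equal $1$ on $[0,T]$, so that $\chi\phi_T=(\chi_0\otimes\chi)\phi_T$. The Cauchy--Schwarz inequality gives
\[
|\widehat{\chi\phi_T}|^2\lesssim\big(|\hat\chi_0|\otimes|\hat\chi|\big)*|\hat\phi_T|^2 .
\]
The convolution of $|\hat\chi_0|$ with $|\tau|^{a_0-1}\jb\tau^{2\eta_0}$ is $O(\jb\tau^{\al_0-1})$. Consequently
\[
\E|\zeta(\phi)|^2\lesssim C_0^{-1}\int|\hat\phi_T(\tau,\xi)|^2\,\jb\tau^{\al_0-1}\nu_1(\xi)\,d\tau\,d\xi .
\]
Multiplication by the indicator of an interval is bounded on $H^r(\R)$ for $|r|<\frac12$, see \cite{str67}. We apply this for each $\xi$, with $r=(\al_0-1)/2$, to replace $\phi_T$ by $\phi$. This proves \eqref{e:dom} if $C_0$ is large enough. In particular $\phi\mapsto\zeta(\phi)$ is continuous from the Schwartz space to $L^2(\Omega)$, and it vanishes on functions supported outside $Q$. It therefore has a version which is a random distribution supported in $Q$. \qed

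\end{document}
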